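\documentclass[onecolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{\tau_\text{E}}

\begin{document}

\title{Quantum Maps Reproduced from Integrable Trajectories for Any Power of the Ehrenfest Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Herman-Kluk propagator built on an integrable approximant of a kicked system has been seen numerically to follow the quantum map for about nine Ehrenfest times $\tE$. We prove that for small $\hbar$ it does so, up to a global phase, until times of order $\tE^3$, and we find the exact law by which it then fails. One extra phase per torus extends its range to any fixed power of $\tE$, using the same trajectories. The results hold for weak kicks in one degree of freedom, and on KAM tori for any kicking strength and dimension. They survive a fine ripple in the potential that makes almost every true orbit chaotic.
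\end{abstract}

\maketitle

\emph{Introduction} -- A quantum wave packet follows a classical orbit only until it has spread over the region available to it. Past this Ehrenfest time it interferes with itself, and a classical description must add many trajectories with accurate phases. For how long such a sum can be trusted, and whether its trajectories must be those of the true classical system, are basic questions of semiclassical mechanics.

Lando and Ozorio de Almeida \cite{LO} gave a surprising answer to the second question. They replaced the chaotic orbits of a kicked map by those of its third-order Baker-Hausdorff-Campbell (BHC) Hamiltonian, and inserted these in the Herman-Kluk (HK) propagator \cite{HK}. In their simulations the result followed the quantum autocorrelation for almost $9\tE$, three times longer than with the true orbits. They gave no error estimate, and suggested that normal forms might serve in higher dimensions.

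The rigorous theory of the HK propagator does not reach these times. For integrable motion a packet spreads around its torus in a time of order $\tE=\hbar^{-1/2}$, which we take as the definition of $\tE$. The theorems of Swart and Rousse \cite{SR} and of Robert \cite{Robert} cover times of order $\ln(1/\hbar)$, and when orbits separate linearly in the time $\tau$ the estimates of \cite{Robert} give an expansion in $\hbar\tau^4$. Bounds for a single Gaussian also stop short of $\tE$ \cite{CR,BG}. Longer times have been treated analytically for Kerr oscillators, whose rotational symmetry makes the integrals explicit \cite{TVW,Ray}. In particular, Ray \emph{et al.}\ \cite{Ray} found there that the HK spectrum is first wrong at second order. It is also known that quantum dynamics admits normal forms to all orders near KAM tori \cite{Lazutkin,Popov}, and effective Hamiltonians to all orders under fast driving \cite{Burgarth}. These are statements about operators, and they do not control a sum over trajectories.

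We here prove that the scheme of \cite{LO} lasts until $\tE^3$, beyond the revival scale $\tE^2$, and that this exponent is sharp. We then correct the scheme so that it lasts for any fixed power of $\tE$. The mechanism is that shear, which makes the HK prefactor grow, also makes every correction to the propagator settle to a limit that depends only on the final point of the trajectory. The secular part of this limit is a real phase. We apply the results to the coserf map of \cite{LO}, and end by examining what can and cannot hold in a chaotic region. All results are analytical and asymptotic in $\hbar$.

\emph{Kicked systems} -- Let $z=(q,p)\in\mathbb{R}^{2d}$, and let the real potential $V$ be \emph{subquadratic}, that is, smooth with bounded derivatives of every order $\geq2$. For kicking strength $T$ the classical and quantum maps are
\begin{equation}
F(q,p)=\big(q+Tp,\;p-T\nabla V(q+Tp)\big),\qquad
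\hat U=e^{-iTV(\hat q)/\hbar}\,e^{-iT\hat p^2/2\hbar}.
\end{equation}
The time after $N$ kicks is $\tau=NT$. The Weyl quantization of a function $f$ is written $\hat f$, and coherent states are
\begin{equation}
\langle x\ket{z}=(\pi\hbar)^{-d/4}\exp\{-|x-q|^2/2\hbar+ip\cdot(x-q)/\hbar\},\qquad
|\langle z\ket{z_0}|=e^{-|z-z_0|^2/4\hbar}. \label{eq:coh}
\end{equation}

\emph{Integrable approximants} -- An approximant is a Hamiltonian $\mathcal H=h(I)$ with action-angle variables $(\theta,I)$ on a neighborhood $A$ of a torus $\gamma=\{I=I_0\}$. We take for $A$ a small ball of actions, independent of $\hbar$. The flow of $\mathcal H$ is $\phi_t$, its frequency is $\omega=\nabla h$, and we require the twist matrix $\Omega=\partial\omega/\partial I$ to be invertible. Two cases are treated together.

\textbf{(B)} \emph{BHC approximants.} Here $d=1$ and $T\leq T_0$ is small. The initial point lies on a closed regular orbit of $H_0=p^2/2+V$ with nonzero twist. The approximant is the BHC series truncated at order $T^m$,
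\begin{equation}
\mathcal H=H_0+\frac T2\,pV'+\frac{T^2}{12}\big(V'^2+p^2V''\big)+\frac{T^3}{12}\,pV'V''+\dots,
\end{equation}
and $\gamma$ is its level curve through that point. On any fixed disc, $F-\phi_T$ and all its derivatives are $O(\delta)$, with $\delta=T^{m+2}$. The choice in \cite{LO} is $m=3$. If $V$ is analytic, truncation at an order proportional to $1/T$ gives $\delta=Te^{-c/T}$ and $\mathcal H=H_0+O(T)$ on a fixed complex neighborhood of the disc \cite{BeGi,HLW}. We call a function \emph{negligible} if it is $O(\delta)$ with all its derivatives. All constants below are uniform in $T\leq T_0$.

\textbf{(K)} \emph{Normal forms.} Here $d$ and $T$ are arbitrary and fixed. We assume that $F-\phi_T$ vanishes to infinite order on $\gamma$, and that $|e^{ik\cdot T\omega(I_0)}-1|\geq c|k|^{-l}$ for some $c,l>0$ and all integer vectors $k\neq0$. This is the Birkhoff normal form at a KAM torus. Such tori fill a set of positive measure around any elliptic fixed point with nondegenerate twist and no resonance of order $\leq4$ \cite{Poschel,Lazutkin}. In this case \emph{negligible} means vanishing to infinite order on $\gamma$, and we put $\delta=0$.

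\emph{The Herman-Kluk propagator} -- Put $\zeta=(q+ip)/\sqrt2$. To a symplectic map $z\mapsto z'$ with action $S$, where $\dd S=p'\cdot\dd q'-p\cdot\dd q$, and to an amplitude $a$ supported in $A$, we associate
\begin{equation}
J[a]=\frac1{(2\pi\hbar)^d}\int\dd z\;a\,R\,e^{iS/\hbar}\ket{z'}\bra z,\qquad
R=\sqrt{\det Z},\qquad Z=\frac{\partial\zeta'}{\partial\zeta}. \label{eq:J}
\end{equation}
The root is followed continuously along trajectories, so $R$ is the usual HK prefactor. For the map $\phi_t$ we write $J_t$. Fix a smooth cutoff $\chi(I)$ supported in $A$ and equal to $1$ near $I_0$. Our propagator is
\begin{equation}
\hat K_\tau[\eps]=J_\tau\big[\chi(I)\,e^{-i\hbar\tau\eps(I)}\big]. \label{eq:K}
\end{equation}
For $\eps=0$ it is the one used in \cite{LO}, apart from the cutoff, which discards only trajectories of exponentially small initial weight.

\medskip
\textbf{Theorem 1.} \emph{Assume (B) or (K), and fix $\nu>0$. There are a real constant $\alpha$ and a real polynomial $\eps=\eps_0(I)+\hbar\eps_1(I)+\dots$, with smooth time-independent coefficients, such that for all small $\hbar$, all $z_0\in\gamma$ and all $\tau=NT\leq\hbar^{-\nu}$,}
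\begin{equation}
\big\|\hat U^N\ket{z_0}-e^{iN\alpha}\hat K_\tau[\eps]\ket{z_0}\big\|\leq C\mathcal E,\qquad
\mathcal E=\hbar\ln(2+\tau)+\frac{N\delta}{\hbar}. \label{eq:main}
\end{equation}
\emph{The constant $C$ does not depend on $\hbar$, $N$ or $z_0$.}
\medskip

The phase $\alpha$ merely fixes the zero of energy. In case (K) the error is $O(\hbar\ln\hbar^{-1})$ up to $\tE^{2\nu}$. The same is true in the analytic case (B) once $T\leq c/[(\nu+2)\ln\hbar^{-1}]$, where $c$ may depend on $\nu$. The next theorem describes what happens when only $j$ terms of $\eps$ are kept. The uncorrected scheme is $j=0$.

\medskip
\textbf{Theorem 2.} \emph{Take $\nu\geq j+2$, and let $\eps^{(j)}=\sum_{i<j}\hbar^i\eps_i$ and $\eta=\hbar^{j+2}\tau\leq1$. Up to a global phase and an error $O(\mathcal E+\eta)$, the state $\hat K_\tau[\eps^{(j)}]\ket{z_0}$ equals $\hat U^N\ket{z_1}$, where $z_1\in\gamma$ is obtained from $z_0$ by the flow of $f=\hbar^{-j}(\eps-\eps^{(j)})$ for a time $-\eta$. If $\mathcal E\to0$ and $\eta\to0$, then}
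\begin{equation}
\big|\bra{z_0}\hat U^{-N}\hat K_\tau[\eps^{(j)}]\ket{z_0}\big|
=\exp\bigg\{-\frac{|\nabla_z\eps_j(z_0)|^2}4\Big(\frac{\tau}{\tE^{\,2j+3}}\Big)^2\bigg\}+o(1). \label{eq:law}
\end{equation}

The next five sections prove both theorems.

\emph{Gaussian calculus} -- We begin with the integration by parts that underlies the known expansions of the HK propagator \cite{Kay,SR,Robert}. For a multi-index $k$ let $\ket{z,k}=(\hat\zeta^\dagger-\bar\zeta)^k\ket z$. This is a displaced number state of norm $(\hbar^{|k|}k!)^{1/2}$. Writing $1_j$ for the unit multi-indices, differentiation of \eqref{eq:coh} gives
\begin{equation}
\Big(\dd+\frac i\hbar\,p\cdot\dd q\Big)\ket{z,k}
=\sum_j\Big(\frac{\dd\zeta_j}\hbar\ket{z,k+1_j}-k_j\,\dd\bar\zeta_j\ket{z,k-1_j}\Big). \label{eq:d}
\end{equation}
For subquadratic $f$, normal ordering of its Taylor polynomial at $z$ gives
\begin{equation}
\hat f\ket z\sim\sum_k\frac1{k!}\Big[\partial_{\bar\zeta}^k\,e^{(\hbar/2)\partial_\zeta\cdot\partial_{\bar\zeta}}f\Big](z)\,\ket{z,k}. \label{eq:taylor}
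\end{equation}
With enough terms the remainder has norm $O(\hbar^M)$, for any $M$ and uniformly on compact sets (Lemma 3.1 of \cite{Robert}).

Let $P_k=e^{iS/\hbar}\ket{z',k}\bra z$, and let $J^k$ be \eqref{eq:J} with $P_k$ in place of $P_0$. Define
\[
W=\frac{\partial\bar\zeta'}{\partial\zeta},\qquad\mu=WZ^{-1},\qquad X_j=\sum_l(Z^{-1})_{lj}\frac\partial{\partial\zeta_l}.
\]
Symplecticity gives $Z^\dagger Z-W^\dagger W=1$, so $\|Z^{-1}\|\leq1$. By \eqref{eq:d}, $X_jP_k=\hbar^{-1}P_{k+1_j}-\sum_lk_l\mu_{lj}P_{k-1_l}$. We integrate by parts, using the cofactor identity $\sum_l\partial_{\zeta_l}[R^2(Z^{-1})_{lj}]=0$, and obtain the exact recursion
\begin{equation}
J^{k+1_j}[a]=\hbar J^k[D_ja]+\hbar\sum_lk_lJ^{k-1_l}[\mu_{lj}a],\qquad D_ja=-R\,X_j(a/R). \label{eq:rec}
\end{equation}
Each $J^k[a]$ is therefore $J$ of an amplitude of order $\hbar^{\lceil|k|/2\rceil}$.

Now let $z'$ move with a time $s$ under a Hamiltonian $f$. Then $\dot\zeta'=-if_{\bar\zeta}$ and $\dot S=p'\cdot\dot q'-f$, so that
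\[
i\hbar\,\partial_sP_0=fP_0+\sum_jf_{\bar\zeta_j}P_{1_j},\qquad
i\hbar\,\dot R/R=\frac\hbar2\,\mathrm{tr}\big(f_{\bar\zeta\zeta}+f_{\bar\zeta\bar\zeta}\,\mu\big).
\]
These cancel all terms of order $\hbar^0$ and $\hbar^1$ that \eqref{eq:taylor} and \eqref{eq:rec} produce in $\hat fJ[a]$. Hence
\begin{equation}
(\hat f-i\hbar\partial_s)J[a]\sim J\big[-i\hbar\,\partial_sa+\hbar^2L_fa\big]. \label{eq:transport}
\end{equation}
Here $L_f$ is a power series in $\hbar$, linear in $f$. Its coefficients are universal noncommutative polynomials in the $D_j$, the entries of $\mu$ and the derivatives of $f$ at $z'$.

\emph{Long-time amplitudes} -- We use this calculus for maps $z'=G(\phi_tz)$, where $t\geq0$ is arbitrary and $G$ is symplectic with bounded derivatives on $A$. Amplitudes are regarded as functions of three independent variables $(\theta,I,\theta')$, evaluated at the end at $\theta'=\theta+t\omega(I)$. Let $\mathcal S$ be the class of such functions whose derivatives are all bounded uniformly in $t$ and in the other parameters.

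For a differential operator $P$ in these variables, possibly of order zero, we write $P\simeq P^\infty$ if two conditions hold. First, $(1+t)(P-P^\infty)$ has coefficients in $\mathcal S$. Second, $P^\infty$ differentiates only in $\theta'$, with coefficients in $\mathcal S$ that depend on neither $\theta$ nor $t$. This relation is preserved by sums and products.

\medskip
\textbf{Lemma 1.} \emph{Let $\eps(I)\in\mathcal S$ be real, and put $E_t=e^{-i\hbar t\eps}$, $v=\Omega^{-1}\nabla\eps$ and $\beta=\partial\zeta'/\partial\theta'$. Then $Z/(1+t)$ and $(1+t)Z^{-1}$ belong to $\mathcal S$, and}
\begin{equation}
\mu\simeq\bar\beta\beta^{-1},\qquad
E_t^{-1}D_jE_t\simeq-\sqrt{\det\beta}\,\sum_l(\beta^{-1})_{lj}\big(\partial_{\theta'_l}-i\hbar v_l\big)\frac1{\sqrt{\det\beta}}. \label{eq:limit}
\end{equation}

\emph{Proof.} The final point $\zeta'$ is a function of $(\theta',I)$. With $I_\zeta=\partial I/\partial\zeta$ and $\theta_\zeta=\partial\theta/\partial\zeta$, the chain rule gives
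\[
Z=\beta B+(\partial_I\zeta')I_\zeta,\qquad W=\bar\beta B+(\partial_I\bar\zeta')I_\zeta,\qquad B=\theta_\zeta+t\,\Omega I_\zeta.
\]
The images of the tori are Lagrangian, so $\beta^\dagger\beta$ is real and positive definite. Likewise $I_\zeta$ is invertible, because the actions are independent and in involution. The twist condition then gives $\|Z^{-1}\|\leq C/t$ for large $t$. The bound $\|Z^{-1}\|\leq1$ holds even for independent $\theta$ and $\theta'$, since $Z$ and $W$ still come from a product of symplectic matrices. This proves the first claim.

It follows that $BZ^{-1}\simeq\beta^{-1}$ and $tI_\zeta Z^{-1}\simeq\Omega^{-1}\beta^{-1}$. The first relation gives the limit of $\mu$, and also
\[
X_j\simeq\sum_l(\beta^{-1})_{lj}\partial_{\theta'_l},\qquad(\partial_{\theta'_l}Z)Z^{-1}\simeq(\partial_{\theta'_l}\beta)\beta^{-1}.
\]
The second gives $X_j(t\eps)\simeq\sum_l(\beta^{-1})_{lj}v_l$. Substitution in $D_j=-X_j+\frac12\mathrm{tr}[(X_jZ)Z^{-1}]$ yields \eqref{eq:limit}. \hfill$\square$
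\medskip

In particular $|R|\leq C(1+t)^{d/2}$. Taking norms under the integral in \eqref{eq:J} thus costs at most a factor $C\hbar^{-d}(1+t)^{d/2}$. We call this the \emph{crude bound}. For $t\leq\hbar^{-\nu}$ it makes the remainders of all our expansions smaller than any desired power of $\hbar$, provided we truncate at a high enough order $M$.

\emph{A uniform bound} -- The leading terms need a better estimate. Interference between neighboring tori compensates exactly for the growth of $R$.

\medskip
\textbf{Lemma 2.} \emph{For $a\in\mathcal S$ supported in $A$, small $\hbar$ and all $t\geq0$, we have $\|J_t[E_ta]\|\leq C\|a\|_{C^{2d+1}}$.}

\emph{Proof.} On $A$ we have $p\cdot\dd q=I\cdot\dd\theta+\dd\Lambda$ with $\Lambda$ single valued, so $S=t(I\cdot\omega-h)+\Lambda(z')-\Lambda(z)$. For unit vectors $\psi$ and $\psi'$ put
\[
\xi(\theta,I)=(2\pi\hbar)^{-d/2}e^{-i\Lambda/\hbar}\langle z\ket\psi,
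\]
and define $\xi'$ likewise from $\psi'$. Since $\partial_I\Lambda=p\cdot\partial_Iq$, Eq.~\eqref{eq:d} expresses the $I$-derivatives of $\xi$ through the states $\ket{z,k}$. For each $k$ these states, once normalized, resolve the identity. Hence
\begin{equation}
\|\partial_I^k\xi\|_{L^2(A)}+\|\partial_I^k\xi'\|_{L^2(A)}\leq C_k\,\hbar^{-|k|/2}. \label{eq:sob}
\end{equation}
For $t\leq1$ the lemma follows from the Cauchy-Schwarz inequality, so let $t\geq1$.

The nonvanishing function $\det Z$ has a vector $n_*$ of winding numbers in $\theta'$, independent of $t$. Its windings in $\theta$ are $-n_*$, because $Z=1$ when $t=0$ and $\theta'=\theta$. By Lemma 1, therefore, $R=(1+t)^{d/2}e^{itn_*\cdot\omega/2}\rho$ with $\rho\in\mathcal S$. Expand $a\rho=\sum_kc_k(\theta,I)e^{ik\cdot\theta'}$, where $\sum_k\|c_k\|_{C^d}\leq C\|a\|_{C^{2d+1}}$. It suffices to bound one term with $\|c_k\|_{C^d}\leq1$. We absorb $c_k$ in $\xi$ and $e^{ik\cdot\theta'}$ in $\overline{\xi'}$, which preserves \eqref{eq:sob} for derivatives of order $\leq d$. In terms of Fourier coefficients in the angle, the contribution to $\bra{\psi'}J_t[E_ta]\ket\psi$ is
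\begin{equation}
(2\pi)^d(1+t)^{d/2}\sum_{n\in\mathbb Z^d}\int\dd I\;\overline{\xi'_n}\,\xi_n\,e^{it\Phi_n/\hbar},\qquad
\Phi_n=(I-I_n)\cdot\omega-h-\hbar^2\eps, \label{eq:sum}
\end{equation}
where $I_n=\hbar(n-n_*/2)$. Note that $\nabla\Phi_n=\Omega(I)(I-I_n)-\hbar^2\nabla\eps$. We claim that, for $y(I)$ supported in the ball of actions and uniformly in $n$,
\begin{equation}
\Big|\int\dd I\;y\,e^{it\Phi_n/\hbar}\Big|\leq C(\hbar/t)^{d/2}\sum_{|k|\leq d}\|\partial^ky\|_{L^1}. \label{eq:osc}
\end{equation}
If $I_n$ is outside the ball of twice the radius, then $|\nabla\Phi_n|\geq c(1+|I_n|)$, and $d$ integrations by parts suffice. Otherwise, since the ball is small, the Morse lemma brings $\Phi_n$ to the form $\text{const}+\sum\pm x_j^2$ by a uniformly smooth change of variables. A primitive of $e^{\pm itx^2/\hbar}$ is $O(\sqrt{\hbar/t})$, so one integration by parts in each $x_j$ gives \eqref{eq:osc}.

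Finally, by the Leibniz rule, the Cauchy-Schwarz inequality and \eqref{eq:sob}, $\sum_n\|\partial^k(\overline{\xi'_n}\xi_n)\|_{L^1}\leq C\hbar^{-d/2}$ for $|k|\leq d$. Thus \eqref{eq:sum} is at most $C(1+t)^{d/2}(\hbar/t)^{d/2}\hbar^{-d/2}$, which is bounded. \hfill$\square$
\medskip

\emph{The phase correction} -- We first close the small gap between $F$ and $\phi_T$. Write $F^{-1}\phi_T(q,p)=(\tilde q,\tilde p)$. The form $(p-\tilde p)\cdot\dd q+(\tilde q-q)\cdot\dd\tilde p$ is closed and negligible. It has a negligible primitive $\Gamma(q,\tilde p)$, because it is defined on a disc in case (B) and vanishes on $\gamma$ in case (K). Cut $\Gamma$ off outside a neighborhood of $\gamma$, so that it is small in $C^2$. The generating functions $q\cdot\tilde p+s\Gamma$, $0\leq s\leq1$, then define the flow of a negligible, compactly supported Hamiltonian $g_s$. Let $\hat G$ be its quantum propagator at $s=1$.

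The operator $\hat U\hat G$ is generated over $0\leq s\leq3$ by $Tf_s$, where $f_s$ is successively $g_s/T$, $p^2/2$ and $V$. The corresponding classical flow $G_s$ satisfies $G_3=\phi_T$ on $A$, after shrinking $A$. Two actions for the same map differ by a constant, and two branches of $R$ differ by a sign. Hence the operator \eqref{eq:J} for $G_3\phi_t$ is $e^{i\alpha}J_{t+T}$, with $\alpha$ real and independent of $t$.

Apply \eqref{eq:transport} to the maps $G_s\phi_t$ with amplitude $E_ta$, and solve $i\partial_sa=\hbar T(E_t^{-1}L_{f_s}E_t)a$ by iteration to order $M$. Duhamel's formula and the crude bound give, for $a\in\mathcal S$ and $t\leq\hbar^{-\nu}$,
\begin{equation}
\hat U\hat G\,J_t[E_ta]=e^{i\alpha}J_{t+T}\big[E_t\,(1-i\hbar T\mathcal L)a\big]+O(T\hbar^{\nu+2}). \label{eq:kick}
\end{equation}
The amplitude on the right is still evaluated at $\theta'=\theta+t\omega$. The operator $\mathcal L$ is a sum of iterated $s$-integrals of products of the $E_t^{-1}L_{f_s}E_t$, so Lemma 1 gives $\mathcal L\simeq\mathcal L^\infty$. Referred to the new final angle, one kick therefore acts at long times as
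\begin{equation}
(\mathcal Ra)(\theta',I)=\big[(1-i\hbar T\mathcal L^\infty)a\big](\theta'-T\omega,I).
\end{equation}
This operator acts on each torus separately. It depends on $\eps$ only through $\hbar v$.

\medskip
\textbf{Lemma 3.} \emph{There are $u=1+\hbar u_1+\dots+\hbar^Mu_M$ and a real $\eps=\eps_0+\dots+\hbar^{M-1}\eps_{M-1}$, with $u_j(\theta',I)$ and $\eps_j(I)$ in $\mathcal S$, such that}
\begin{equation}
e^{i\hbar T\eps}\,\mathcal Ru-u=\hbar r+O(T\hbar^{M+1}), \label{eq:eigen}
\end{equation}
\emph{where $r$ is a polynomial in $\hbar$ with negligible coefficients.}

\emph{Proof.} We first show that $\mathcal R$ preserves a scalar product. Fix $I$. For $a(\theta')$ supported in a small patch of the torus, consider a superposition of the kind used to build quasimodes \cite{PU,ZK},
\begin{equation}
Q_s[a]=\int\dd\theta'\,a\,\sqrt{\det\beta}\;e^{i\sigma/\hbar-i\hbar v\cdot\theta'}\ket{G_s(\theta',I)}. \label{eq:Q}
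\end{equation}
Here $\sigma$ is a primitive of $p\cdot\dd q$ on the moving patch, and it evolves in $s$ as the action does. The derivation of \eqref{eq:rec} and \eqref{eq:transport} applies to $Q_s$ with $\partial_{\theta'},\beta,\bar\beta$ in place of $\partial_\zeta,Z,W$. It produces exactly the limits \eqref{eq:limit}. So $\hat U\hat G\,Q_0[a]$ equals $Q_0[\mathcal Ra]$ to the order retained, up to a phase independent of $a$.

In a scalar product of two states \eqref{eq:Q}, the exponent at angular separation $x$ is $[-\frac12x\cdot\beta^\dagger\beta x+O(|x|^3)]/\hbar$. Gaussian integration gives
\[
(2\pi\hbar)^{-d/2}\langle Q_0[a]\,\ket{Q_0[b]}\sim\mathcal N(a,b)=\int\dd\theta'\,\bar a\,(1+\hbar\mathcal N_1+\dots)\,b,
\]
where the $\mathcal N_j$ are differential operators on the torus with coefficients in $\mathcal S$. Unitarity of $\hat U\hat G$ implies $\mathcal N(\mathcal Ra,\mathcal Rb)=\mathcal N(a,b)$, order by order. Both sides vanish when $a$ and $b$ have disjoint supports, so a partition of unity extends this identity to all $a$ and $b$.

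We now proceed by induction, starting from $u=1$ and $\eps=0$ at $j=0$. Suppose that $u_1,\dots,u_j$ and real $\eps_0,\dots,\eps_{j-1}$ give
\[
e^{i\hbar T\eps}\mathcal Ru-u=\hbar r-iT\hbar^{j+1}b_j+O(T\hbar^{j+2}),\qquad b_j\in\mathcal S.
\]
Denote angular averages by $\langle\cdot\rangle$. The coefficient of $\hbar^{j+1}$ in $\mathcal N(\mathcal Ru,\mathcal Ru)=\mathcal N(u,u)$ shows that $T\,\mathrm{Im}\langle b_j\rangle$ is negligible. Adding $\hbar^{j+1}u_{j+1}$ to $u$ and $\hbar^j\eps_j$ to $\eps$ adds
\[
\hbar^{j+1}\big[u_{j+1}(\theta'-T\omega)-u_{j+1}(\theta')+iT\eps_j\big]+O(T\hbar^{j+2})
\]
to $e^{i\hbar T\eps}\mathcal Ru-u$. We thus take
\begin{equation}
\eps_j=\mathrm{Re}\langle b_j\rangle,\qquad
u_{j+1}(\theta'-T\omega)-u_{j+1}(\theta')=iT\big(b_j-\langle b_j\rangle\big)+\text{negligible}. \label{eq:hom}
\end{equation}

It remains to solve for $u_{j+1}$. In case (B), keep the Fourier modes with $0<|k|\leq\pi/(T\max|\omega|)$. For these, $T/(e^{-ikT\omega}-1)$ is bounded with all its $I$-derivatives. The discarded tail of $b_j$ is smaller than every power of $T$. If $V$ is analytic, each of the finitely many steps preserves analyticity on a $T$-independent neighborhood of $A$, so the tail is $O(e^{-c/T})$ after decreasing $c$. In case (K), expand in powers of $I-I_0$. At each order the right side has zero mean, and the Diophantine condition gives a smooth solution. Borel's lemma provides a smooth $u_{j+1}$ with this Taylor series. \hfill$\square$
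\medskip

\emph{Accumulated error} -- To prove Theorem 1, set $\Psi_t=J_t[E_t\chi u]\ket{z_0}$. The cutoff commutes with $\mathcal L^\infty$, and $E_t=E_{t+T}e^{i\hbar T\eps}$. Equations \eqref{eq:kick} and \eqref{eq:eigen} therefore give
\[
e^{-i\alpha}\hat U\hat G\,\Psi_t-\Psi_{t+T}
=J_{t+T}\Big[E_{t+T}\Big(\frac{\hbar T}{1+t}\,a_t+\hbar\chi r\Big)\Big]\ket{z_0}+O(T\hbar^{\nu+2}),
\]
with $a_t\in\mathcal S$ supported in $A$. By Lemma 2 the term in $a_t$ has norm at most $C\hbar T/(1+t)$. To remove $\hat G$ we use $\|(\hat G-1)\Psi_t\|\leq\hbar^{-1}\sup_s\|\hat g_s\Psi_t\|$.

In case (B), $\|\hat g_s\|\leq C\delta$ by the Calder\'on-Vaillancourt theorem, and the term in $r$ is $O(\hbar\delta)$ by Lemma 2. In case (K), both $|r|$ and, by \eqref{eq:taylor}, $\|\hat g_s\ket{\phi_tz}\|$ are at most $C_l(\sqrt\hbar+|I-I_0|)^l$ for every $l$. They multiply $|\langle z\ket{z_0}|\leq e^{-c|I-I_0|^2/\hbar}$, so by the crude bound both contributions are smaller than every power of $\hbar$. In either case,
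\begin{equation}
\big\|e^{-i\alpha}\hat U\Psi_t-\Psi_{t+T}\big\|\leq C\Big(\frac{\hbar T}{1+t}+\frac\delta\hbar+T\hbar^{\nu+2}\Big).
\end{equation}
Since $\hat U$ is unitary, these errors add. Their sum over $t=0,T,\dots,(N-1)T$ is at most $C\mathcal E$. Replacing $u$ by $1$ in $\Psi_0$ and $\Psi_\tau$ costs $O(\hbar)$ by Lemma 2, and $J_0[\chi]\ket{z_0}$ is exponentially close to $\ket{z_0}$. This proves Theorem 1. \hfill$\square$

For Theorem 2, extend $f(I)$ to a smooth function of compact support in phase space, and put
\[
a_s=\chi\,e^{-i\hbar\tau\eps^{(j)}-isf},\qquad0\leq s\leq\eta/\hbar.
\]
Lemmas 1 and 2 apply to these phases uniformly in $s$. Together with \eqref{eq:taylor} and \eqref{eq:rec} they give $\hat fJ_\tau[a_s]=J_\tau[fa_s]+O(\hbar)$. The adjoint of $J_\tau$ is an operator of the same kind for the Hamiltonian $-\mathcal H$, and $f$ is constant along trajectories. Hence also $J_\tau[a_s]\hat f=J_\tau[fa_s]+O(\hbar)$. This says that $\partial_s(J_\tau[a_s]e^{is\hat f})=O(\hbar)$, and integration gives
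\begin{equation}
\hat K_\tau[\eps^{(j)}]=\hat K_\tau[\eps]\,e^{i\eta\hat f/\hbar}+O(\eta).
\end{equation}
By \eqref{eq:d} and \eqref{eq:taylor}, a single state $e^{iS/\hbar}\ket z$ carried by the flow of $f$ solves the Schr\"odinger equation for $\hat f$ with a residual $O(\hbar)$. So $e^{i\eta\hat f/\hbar}\ket{z_0}$ equals $\ket{z_1}$ up to a phase and an error $O(\eta)$. Lemma 2 and Theorem 1, applied at $z_1$, give the first assertion. Equation \eqref{eq:law} then follows from \eqref{eq:coh}, because $|z_1-z_0|=\eta\,|\nabla_zf(z_0)|\,[1+O(\eta)]$ and $f=\eps_j+O(\hbar)$. \hfill$\square$

\emph{The coserf map} -- The exponent $3$ is sharp wherever $\nabla\eps_0\neq0$, so we now evaluate $\eps_0$. In case (B), for a single confining well,
\begin{equation}
\eps_0\longrightarrow\eps_*=\frac1{24}\frac{\dd}{\dd I}\frac{\langle V''\rangle}{\omega}\qquad(T\to0), \label{eq:dunham}
\end{equation}
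with all derivatives, where the right side refers to the orbits of $H_0$.

Indeed, as $T\to0$ we have $G_s\to\mathrm{id}$ and $g_s/T\to0$. By linearity in $f$, $b_0$ tends to the leading term $b_*$ of $L^\infty_{H_0}1$. Take \eqref{eq:Q} with $v=0$ over a whole orbit of $H_0$, of energy $h(I)$. Since $\sqrt\beta$ changes sign around the orbit, the integrand is single valued when $I=\hbar(n+\frac12)$. The flow of $H_0$ only rotates the orbit, so \eqref{eq:transport} reads
\[
\hat H_0Q[a]\sim Q\big[(h-i\hbar\omega\partial_{\theta'}+\hbar^2L_{H_0}^\infty)a\big].
\]
Choosing $i\omega\partial_{\theta'}u_1=b_*-\langle b_*\rangle$ gives $(\hat H_0-h-\hbar^2\langle b_*\rangle)Q[1+\hbar u_1]=O(\hbar^3)$, for a state whose norm is of order $\hbar^{1/4}$. Hence $h+\hbar^2\langle b_*\rangle$ is within $O(\hbar^{11/4})$ of an eigenvalue. By the second-order Bohr-Sommerfeld rule \cite{Dunham,CdV}, the eigenvalues are $h+\hbar^2\eps_*+O(\hbar^4)$ at $I=\hbar(n+\frac12)$, and their spacing is of order $\hbar$. Letting $n\to\infty$ at fixed $I$ gives $\langle b_*\rangle=\eps_*$, which proves \eqref{eq:dunham}.

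The coserf potential is $V=q^2/2-2\cos q-\sqrt\pi\,\mathrm{erf}(q)/2$. Its derivative $q+2\sin q-e^{-q^2}$ is negative for $q\leq0$, increasing on $[0,\pi/2]$ and positive beyond. There is thus a single well, with minimum $q_*\in(0.30,0.31)$, where
\[
3.4<V''<3.5,\qquad|V'''|<1,\qquad V''''<-4.
\]
Both $\omega$ and $\langle V''\rangle/\omega$ are analytic in $I>0$ and tend to $\sqrt{V''(q_*)}$ as $I\to0$. Both tend to $1$ as $I\to\infty$, because large orbits become harmonic and the oscillating part of $V''$ averages out. Neither can then be an affine function of $I$, so $\Omega$ and $\eps_*'$ have only isolated zeros. Outside a discrete set of energy curves, case (B) therefore applies at every initial point, and $\eps_0'\neq0$ for small $T$. If $T$ decreases with $\hbar$ fast enough that $\mathcal E\to0$, the uncorrected scheme succeeds for $\tau\ll\tE^3$ and fails for $\tE^3\ll\tau\ll\tE^4$.

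Case (K) applies at the strength $T=0.6$ used in \cite{LO}. Near the fixed point, $x=q-q_*$ obeys
\[
x_{n+1}+x_{n-1}-2x_n\cos\vartheta_0=-c_2x_n^2-c_3x_n^3-\dots,
\]
with $\cos\vartheta_0=1-T^2V''/2\in(0.37,0.39)$, $c_2=T^2V'''/2$ and $c_3=T^2V''''/6$. There is no resonance of order $\leq4$. Substituting $x_n=\varrho\cos n\vartheta+y_0+y_2\cos2n\vartheta$ and matching harmonics gives, to order $\varrho^2$,
\[
2(\cos\vartheta_0-\cos\vartheta)=\varrho^2\Big[\frac{3c_3}4-\frac{c_2^2}{2(1-\cos\vartheta_0)}+\frac{c_2^2}{4(\cos\vartheta_0-\cos2\vartheta_0)}\Big].
\]
The first term in the bracket is below $-0.18$, the second is not positive, and the third is below $0.01$. The twist is thus nonzero, and both theorems hold at $T=0.6$ on a set of initial points of positive area.

\emph{Chaotic regions} -- Theorem 1 does not require the true orbits to be regular, because it is stable under perturbations that are small only in the supremum norm. Take $d=1$ and add to $V$ the ripple
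\begin{equation}
w(q)=-\frac\kappa2\,\mathrm{dist}(q,\ell\mathbb Z)^2,\qquad\kappa=1+\sup|V''|,\qquad\ell=\hbar^{\nu+2}.
\end{equation}

\textbf{Theorem 3.} \emph{Let $V$ satisfy (B) or (K), and put $\lambda=2\,\mathrm{arsinh}(T/2)$. For the kicked system with potential $V+w$:}

\emph{(i) The bound \eqref{eq:main} holds, with the integrable trajectories and the phase constructed for $V$.}

\emph{(ii) Almost every classical orbit in the plane has Lyapunov exponent at least $\lambda$ per kick.}

\emph{(iii) In case (K) and for fixed $N$, the norm of the HK state built on the true orbits tends, as $\hbar\to0$, to a value at least $c\,e^{\lambda N/2}/\sqrt{1+N}$.}

\emph{Proof.} The ripple changes $\hat U^N$ by at most $\tau\sup|w|/\hbar=O(\hbar)$, which gives (i).

The classical map preserves area, so almost every orbit avoids the cusps of $w$. Along such an orbit each Jacobian is
\[
\begin{pmatrix}1&T\\Tk&1+T^2k\end{pmatrix},\qquad k=\kappa-V''\geq1.
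\]
As in the usual argument for sawtooth maps, its entries are positive and no smaller than those for $k=1$. The latter matrix has largest eigenvalue $e^\lambda$, which gives (ii).

For fixed $N$, orbits and actions differ from those of $F$ by $O(\ell)$, and $\ell\ll\hbar$. Up to $O(\ell)$, the prefactor is the smooth function $R_w$ obtained by replacing $V''$ with $V''-\kappa$ along the orbits of $F$. The integral concentrates at $z_0$, so the state is $R_w(z_0)/R(z_0)$ times the HK state of $F$, plus $o(1)$. The HK state of $F$ has norm $1+o(1)$ at fixed time \cite{SR,Robert}. For a stability matrix $\mathsf M$ one has $4|R|^4=2+\mathrm{tr}\,\mathsf M^{\top}\mathsf M$. Thus $|R_w|^2\geq e^{\lambda N}/2$, while $|R|^2\leq C(1+N)$ on $\gamma$. This gives (iii). \hfill$\square$

\emph{Discussion} -- Theorem 3 is a rigorous instance of the effect reported in \cite{LO}. The state starts in a chaotic sea, the true orbits give a badly normalized wave function, and the integrable ones give the right one. Its chaos comes from structure finer than the quantum resolution, in line with the old idea that such structure is invisible to a quantum map \cite{BBTV}.

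Some restriction of this kind is necessary. Fix a smooth $V$, a strength $T$ and an approximant, all independent of $\hbar$. Suppose that \eqref{eq:K} reproduces $\hat U^N\ket{z_0}$ up to a phase as $\hbar\to0$, for every fixed $N$. At fixed $N$ both states approach Gaussians with covariance $(\hbar/2)\mathsf M\mathsf M^{\top}$, where $\mathsf M$ is the stability matrix of $F^N$ or of $\phi_{NT}$ at $z_0$ \cite{CR,Robert}. The two covariances must agree, so $\|DF^N(z_0)\|\leq C(1+N)$. No analogue of Theorem 1 can therefore hold at a point with positive Lyapunov exponent of a fixed smooth map. The particular run of \cite{LO}, with $\hbar=1$ and $T=0.6$ in the chaotic sea, is a finite-$\hbar$ phenomenon, and our theorems do not certify it.

The long times reached here are not paid for with exponentially many trajectories. Draw $n$ independent initial points with density proportional to $|\langle z\ket{z_0}|$, as in \cite{LS}. Each sample of \eqref{eq:K} has norm at most $2^d\sup|\chi R|$, so the root-mean-square sampling error is at most $C[(1+\tau)^d/n]^{1/2}$, uniformly in $\hbar$. The phase $\eps$ is computed once from the averages \eqref{eq:hom} and serves for all times.

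In case (K) the proof used only that one period is generated by subquadratic Hamiltonians. Theorems 1 and 2 thus hold equally for continuous flows, periodically driven or autonomous, whose time-$T$ map satisfies (K). This establishes, on KAM tori, the extension to normal forms in higher dimensions proposed in \cite{LO}.

\emph{Conclusion} -- Integrable trajectories reproduce a quantum map, with a controlled error, far beyond the Ehrenfest time. When the approximant is accurate enough, the uncorrected HK propagator lasts until $\tE^3$ and then loses fidelity by the Gaussian law \eqref{eq:law}. Each term of a phase that depends only on the actions gains two more powers of $\tE$, so that any fixed power can be reached with the same trajectories.

\end{document}
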